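\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\renewcommand\k{\mathfrak k}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fe{\mathfrak e}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\s{\mathfrak s}
\newcommand\C{\mathbb C}
\newcommand\vac{\mathbf 1}
\newcommand\wV{\widetilde V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Conformal embeddings and quadratic relations]{On the classification of affine conformal embeddings and of quadratic relations among currents}
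\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\k$ be a reductive subalgebra of a simple Lie algebra $\g$. For every level $k\ne0$ we find all linear relations in $V_k(\g)$ between the Sugawara vector and the quadratic expressions in the currents of $\k$. The relations involving the Sugawara vector are the conformal embeddings. We classify them with no assumption on maximality or rank. The list contains a maximal family, $sl(2)\times sp(2n)\subset so(4n)$ at $k=-2$, which is missing from the earlier classification. The remaining relations come from an explicit list of simple subalgebras and an explicit list of pairs of subalgebras at the critical level. As an application we determine when two nested reductive subalgebras have the same Sugawara vector. We also extend the classification of conformal embeddings to arbitrary subalgebras of arbitrary finite-dimensional Lie algebras with a nondegenerate invariant form.
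\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a finite-dimensional complex simple Lie algebra, and let $V^k(\g)$ and $V_k(\g)$ be its universal and simple affine vertex algebras of level $k\neq0$. For a subalgebra $\k\subset\g$, let $\wV(k,\k)$ be the image of $V^k(\k)$ in $V_k(\g)$. We call $\k$ \emph{conformal} if $\wV(k,\k)$ contains the Sugawara vector $\omega_\g$. By a reductive subalgebra we always mean one which acts completely reducibly on $\g$. Such a subalgebra is conformal exactly when its own Sugawara vector exists and equals $\omega_\g$ (Lemma \ref{AP}).

At level $1$ the maximal conformal subalgebras were found in \cite{SW}, \cite{AGO}. For other levels, Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se used a criterion from \cite{AP} to treat the subalgebras which are maximal among the reductive ones (\cite{AKMPP1}, \cite[Theorem 6.1]{AKMPP2}). In \cite{AKMPP3} they removed the maximality assumption for equal rank subalgebras. They also gave examples in which $\k$ has two ideals at the critical level whose quadratic central vectors become proportional. The case of the even part of a Lie superalgebra was studied in \cite{AMPP}.

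Conformal embeddings and these critical examples are instances of one problem: \emph{find all linear relations in $V_k(\g)$ between $\omega_\g$ and the vectors of weight two of $V^k(\k)$}. We solve this problem for every reductive subalgebra and every level. Sections 2 and 3 contain the general reductions, Sections 4 and 5 treat the classical and the exceptional types, and Section 6 assembles the results. Section 7 gives an application. Branching rules are not considered here.

\subsection{Conformal embeddings without maximality}
All lists are given up to isomorphism of pairs $(\g,\k)$, and they contain a few repetitions. The letter $Z$ denotes a one-dimensional center, and a superscript denotes a Dynkin index different from $1$. The level $k=1$ is treated in Proposition \ref{one}.

\begin{theorem}\label{A}
Let $k\ne0,1$. A proper reductive subalgebra $\k$ of a simple Lie algebra $\g$ is conformal if and only if one of the following holds.
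\begin{enumerate}
\item $\g=sp(V)$, $k=-1/2$, $V=\bigoplus V_i$ is an orthogonal sum, and $\k=\bigoplus\k^{(i)}$. Here $\k^{(i)}\subset sp(V_i)$ and $V_i$ are the even and odd parts of one of the Lie superalgebras
\begin{equation}\label{good}
sl(m|n)\ (m>n\ge1),\quad osp(m|2n)\ (m,n\ge1,\ m\ne2n+2),\quad F(4),\quad G(3).
\end{equation}
\item $\g=sl(V)$, $k=-1$, $V=\bigoplus V_i$, and $\k=sl(V)\cap\bigoplus(\k^{(i)}\oplus\C 1_{V_i})$. Here each $(\k^{(i)},V_i)$ is $(sl(m)\times sl(n),\C^m\otimes\C^n)$ with $m>n\ge1$, or $(sp(2n),\C^{2n})$.
\item $k=-2$ and $\k\subset\g$ is one of
\begin{gather*}
gl(n)\subset so(2n)\ (n\ge3),\qquad sl(2)\times sp(2n)\subset so(4n)\ (n\ge2),\\
G_2\subset so(7),\qquad G_2\subset so(8),\qquad gl(3)\times so(2)\subset so(8).
\end{gather*}
\item $p>q\ge1$ and $\k\subset\g$ is one of
\begin{align*}
&s(gl(p)\times gl(q))\subset sl(p+q),&&k=-(p+q)/2,\\
&sp(2p)\times sp(2q)\subset sp(2p+2q),&&k=-1-(p+q)/2,\\
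&so(p)\times so(q)\subset so(p+q),&&k=2-(p+q)/2\quad(p+q\ge5).
\end{align*}
\item $\g$ is exceptional, $k=-h^\vee/6-1$, and $\k$ is one of the maximally reductive subalgebras
\begin{align*}
G_2:&\quad A_2,\ A_1\times A_1^3;\\
F_4:&\quad B_4,\ C_3\times A_1,\ A_2\times A_2^2,\ G_2\times A_1^8;\\
E_6:&\quad D_5\times Z,\ A_5\times A_1,\ F_4,\ G_2\times A_2^2;\\
E_7:&\quad D_6\times A_1,\ E_6\times Z,\ A_5\times A_2,\ F_4\times A_1^3;\\
E_8:&\quad E_7\times A_1,\ E_6\times A_2,\ F_4\times G_2,
\end{align*}
or one of
\begin{align*}
&so(p)\times so(9-p)\subset B_4\subset F_4&&(1\le p\le4),\\
&sp(4)\times sp(2)\times A_1\subset C_3\times A_1\subset F_4,\\
&so(p)\times so(10-p)\times Z\subset D_5\times Z\subset E_6&&(1\le p\le4),\\
&s(gl(p)\times gl(6-p))\times A_1\subset A_5\times A_1\subset E_6&&(p=1,2),\\
&so(p)\times so(12-p)\times A_1\subset D_6\times A_1\subset E_7&&(1\le p\le5).
\end{align*}
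\end{enumerate}
\end{theorem}

For $n\ge3$ the second family in (3) is maximal, but it does not appear in \cite[Theorem 6.1]{AKMPP2}; see Remark \ref{missing}. The other maximally reductive cases are those found there.

Neither the reductivity of $\k$ nor the simplicity of $\g$ is needed.

\begin{theorem}\label{C}
Let $\g$ be any finite-dimensional Lie algebra with a nondegenerate symmetric invariant form, and let $k\ne0$. Write $\g=\g_0\oplus\g_1\oplus\dots\oplus\g_r$, where $\g_1,\dots,\g_r$ are the simple ideals of $\g$ and $\g_0$ is their orthocomplement. A subalgebra $\fa\subset\g$ is conformal if and only if it contains $\g_0$ and, for each $i\ge1$, a reductive conformal subalgebra of $\g_i$ (possibly $\g_i$ itself).
\end{theorem}

\subsection{Quadratic relations and the critical level}
We turn to the relations which do not involve $\omega_\g$. For a simple subalgebra $\fa\subset\g$ with a basis $\{x_i\}$ orthonormal for the form of $\g$, set
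$$s_\fa=\frac1{\dim\fa}\sum_i(x_i)_{(-1)}(x_i)_{(-1)}\vac.$$
When $\g\subset gl(V)$ is classical, $(\fa,M)$ denotes a subalgebra $\fa$ for which $V$ is the sum of $M$ and a trivial module, possibly zero. Natural modules are denoted by $U$, $U'$.

\begin{theorem}\label{B}
Let $k\ne0,1$ and let $\k$ be a proper reductive subalgebra of a simple Lie algebra $\g$. The weight two part of the kernel of $V^k(\k)\to V_k(\g)$ is spanned by the following.

\smallskip\noindent
{\rm(a)} For each simple ideal $\fa$ of $\k$ in the list below, the summand of $S^2\fa$ which Table 1 attaches to the level of $\fa$ (for $\fa=so(8)$, the summand $\bigwedge^4U$).
\begin{itemize}
\item In $sp(V)$, $k=-1/2$: $(sp(2m),U)$, $m\ge2$; $(sl(m),U\oplus U^*)$, $m\ge4$; $(so(m),U\oplus U)$, $m\ge5$; $(sp(6),L(\omega_3))$; $(sl(6),L(\omega_3))$; $(so(12),L(\omega_6))$.
\item In $sl(V)$, $k=-1$: $(sl(m),U)$, $m\ge4$; $(so(m),U)$, $m\ge5$.
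\item In $so(V)$, $k=-2$: $(so(m),U)$, $m\ge5$.
\item At $k=-h^\vee/6-1$: $B_4,C_3$ in $F_4$; $D_5,A_5,C_4$ in $E_6$; $D_6,A_7$ in $E_7$; $D_8$ in $E_8$.
\end{itemize}

\noindent
{\rm(b)} For each pair $\fa\times\fb$ of simple ideals of $\k$ in the list below, the vector $s_\fa-s_\fb$.
\begin{itemize}
\item In $sp(V)$, $k=-1/2$: $(sl(m)\times sl(m),(U\otimes U')\oplus(U\otimes U')^*)$ and $(so(2m+2)\times sp(2m),U\otimes U')$, $m\ge2$.
\item In $sl(V)$, $k=-1$: $(sl(m)\times sl(m),U\otimes U')$, $m\ge2$.
\item In $so(V)$, $k=-2$: the two ideals of $(so(4),U)$.
\item $sl(m)\times sl(m)\subset sl(2m)$, $k=-m$, $m\ge3$.
\item $sp(2m)\times sp(2m)\subset sp(4m)$, $k=-1-m$, $m\ge2$.
\item $so(m)\times so(m)\subset so(2m)$, $k=2-m$, $m\ge5$.
\item At $k=-h^\vee/6-1$: $A_2\times A_2$, $B_2\times B_2$ in $E_6$; $A_3\times A_3$, $G_2\times C_3$ in $E_7$; $D_4\times D_4$ in $E_8$.
\end{itemize}
\end{theorem}

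Part (b) classifies the phenomenon observed in \cite[Section 5]{AKMPP3}. Part (a) leads to the classification of the conformal embeddings $\wV(k,\k)\subset\wV(k,\m)$ for all reductive $\k\subset\m\subset\g$ (Theorem \ref{nested}). In that setting the larger vertex algebra need not be simple.

\subsection{Methods}
The criterion of \cite{AP} is usually tested on one subalgebra at a time. We regard it instead as a linear equation on $S^2\g$. Vogel's decomposition of $S^2\g$ (see \cite{LM}) then fixes the possible levels before any subalgebra is chosen.

At level $-1/2$ we use Kostant's construction of Lie superalgebras \cite{Kos} and Kac's classification \cite{Kac}. This idea is used in \cite[Section 3.2]{AKMPP2} for simple irreducible subalgebras, and it parallels the symmetric space theorem \cite{GNO}. The irreducible symplectic entries of Theorem \ref{B}(a) should be compared with Galaev's skew-Berger algebras \cite{Gal}.

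For the exceptional types we use a positivity argument, so that no branching rule and no computer calculation is needed. The levels at which it applies are the unitarity bounds of \cite{BLL}. Beem \cite{Beem} derived statements of the kind in Corollary \ref{extreme}(1), (2) from the unitarity of four-dimensional field theories.

\section{Setup}
\subsection{Vectors of weight two}
In this subsection $\g$ is any finite-dimensional Lie algebra with a nondegenerate symmetric invariant form $(\cdot,\cdot)$, and $k\ne0$. Subalgebras carry the restricted form. The vertex algebra $V^k(\g)$ has brackets $[x_\lambda y]=[x,y]+\lambda k(x,y)$, and $V_k(\g)$ is its quotient by the maximal proper graded ideal. Both depend only on the product $k(\cdot,\cdot)$. The maximal ideal is zero in weights $0$ and $1$. In weight $2$ it consists of the vectors killed by all $y_{(1)},y_{(2)}$, $y\in\g$. The Sugawara vector, when it exists, is the unique $\omega_\g\in V_k(\g)$ of weight $2$ with $y_{(1)}\omega_\g=y$ and $y_{(2)}\omega_\g=0$ for all $y$.

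We identify a symmetric tensor $B=\sum a_i\otimes b_i\in S^2\g$ with the self-adjoint operator $y\mapsto\sum(b_i,y)a_i$. Thus $B\in S^2\fa$ if and only if $\im B\subset\fa$. Let $I$ be the identity of $\g$, and set
$$v_B=\sum(a_i)_{(-1)}(b_i)_{(-1)}\vac,\qquad \widehat B=\sum a_ib_i\in U(\g),\qquad DB=2kB+\ad\widehat B\in S^2\g.$$
The commutation relations give
\begin{equation}\label{modes}
y_{(1)}v_B=(DB)y,\qquad y_{(2)}v_B=0,\qquad y_{(2)}x_{(-2)}\vac=2k(y,x)\vac.
\end{equation}
Let $\{x_s\}$ be an orthonormal basis of $\g$. By invariance of the form,
$$((\ad\widehat B)y,z)=-\sum_i([b_i,y],[a_i,z])=-\sum_{i,s}(y,[x_s,b_i])(z,[x_s,a_i]).$$
Hence
\begin{equation}\label{split}
D=2k-\Omega,\qquad \Omega=\sum_s\ad x_s\otimes\ad x_s.
\end{equation}
In particular $D$ commutes with $\g$. For a subalgebra $\fa$ put $R(\fa)=S^2\fa\cap\ker D$. If the form is nondegenerate on a subalgebra $\m$, let $D^\m$ be the operator on $S^2\m$ defined in the same way as $D$.

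\begin{lemma}\label{basic}
Let $\fa\subset\g$ be a subalgebra.
\begin{enumerate}
\item $\fa$ is conformal if and only if $DB=I$ for some $B\in S^2\fa$. The weight two part of the kernel of $V^k(\fa)\to V_k(\g)$ is $\{v_B\mid B\in R(\fa)\}$.
\item If the form is nondegenerate on $\m$ and $B\in S^2\m$, then $DB$ acts as $D^\m B$ on $\m$ and as $\widehat B$ on $\m^\perp$.
\item Let $\g=\bigoplus\g_i$ be an orthogonal sum of ideals, and let $B\in S^2\fa$, $\lambda\in\C$. Then $DB=\lambda I$ if and only if $B=\sum B_i$ with $B_i\in S^2(\fa\cap\g_i)$ and $D^{\g_i}B_i=\lambda I_{\g_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vector of weight two in $V^k(\fa)$ is uniquely of the form $v_B+x_{(-2)}\vac$ with $B\in S^2\fa$, $x\in\fa$. So (1) follows from \eqref{modes}. Statement (2) follows from the definition of $D$. For (3), $\Omega$ preserves each $\g_i\otimes\g_j$ and is zero on it if $i\ne j$. Since $k\ne0$, a solution $B$ has no mixed components. Then $\im B=\bigoplus\im B_i$, and so $\im B_i\subset\fa\cap\g_i$. The converse is clear.
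\end{proof}

\subsection{The possible levels}
For the rest of this section $\g$ is simple, $\theta$ is its highest root, and $(\theta,\theta)=2$. By \eqref{split}, $D$ acts on a summand $L(\mu)\subset S^2\g$ as $2(k-k_\mu)$, where
$$k_\mu=\tfrac14(\mu,\mu+2\rho)-h^\vee.$$
We say that the summand is \emph{attached} to the level $k_\mu$. In particular
\begin{equation}\label{trace}
DI=2(k+h^\vee)I,\qquad \tr DB=2(k+h^\vee)\tr B.
\end{equation}
The module $S^2\g$ is multiplicity free and equals $\C I\oplus L(2\theta)\oplus Y_1\oplus Y_2$, with summands and levels as follows (see e.g.\ \cite{LM}).
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|c|cc|cc}
$\g$&level of $L(2\theta)$&$Y_1$&level&$Y_2$&level\\\hline
$sl(n)$&$1$&$L(\omega_2+\omega_{n-2})$, $n\ge4$&$-1$&$\g$, $n\ge3$&$-n/2$\\
$sp(2n)$, $n\ge2$&$1$&$L(2\omega_2)$&$-1/2$&$L(\omega_2)$&$-1-n/2$\\
$so(n)$, $n\ge5$&$1$&$\bigwedge^4\C^n$&$-2$&$S^2_0\C^n$&$2-n/2$\\
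exceptional&$1$&irreducible&$-h^\vee/6-1$&$0$&
\end{tabular}

\smallskip{\small Table 1}
\end{center}
Outside the indicated ranges the summands are zero. The levels of $Y_1$ and $Y_2$ coincide only for $so(8)$. All levels in the table are greater than $-h^\vee$.

We have $DB\in\C I$ exactly when $B$ lies in the sum of $\C I$ and the summands attached to $k$. Therefore, \emph{if $k$ is not in Table 1, no proper subalgebra $\fa$ is conformal or has $R(\fa)\ne0$.}

\subsection{Reductive subalgebras}
Let $\k=\k_0\oplus\k_1\oplus\dots\oplus\k_t$ be reductive, with center $\k_0$ and simple ideals $\k_j$, $j\geq1$. If $\k_j$ has Dynkin index $d_j$, its \emph{level} is $k_j=d_jk$. It is \emph{critical} if $k_j=-h_j^\vee$. Let $P_j$ be the orthogonal projection onto $\k_j$. If the form is nondegenerate on $\k_0$ and no ideal is critical, define
$$B_\k=\frac{P_0}{2k}+\sum_{j\ge1}\frac{d_jP_j}{2(k_j+h_j^\vee)},\qquad c(\k)=2k\tr B_\k=\dim\k_0+\sum_{j\ge1}\frac{k_j\dim\k_j}{k_j+h_j^\vee}.$$
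Then $\omega_\k=v_{B_\k}$ is the Sugawara vector of $\k$ and $c(\k)$ is its central charge. The next lemma is the criterion of \cite{AP}, with the hypotheses on the form and the levels turned into conclusions.

\begin{lemma}\label{AP}
A reductive subalgebra $\k$ is conformal if and only if $B_\k$ is defined and $DB_\k=I$. In that case $\k$ contains its centralizer.
\end{lemma}
\begin{proof}
Let $DB=I$ with $B\in S^2\k$. After projecting to the $\k$-invariants, we may assume that $B=B_0+\sum_{j\ge1}\beta_jP_j$ with $B_0\in S^2\k_0$. On $\k_j$ the equation reads $2\beta_j(k+h_j^\vee/d_j)=1$. On $\k_0$ it reads $2kB_0y=y$. So $B_\k$ is defined and equals $B$. By Lemma \ref{basic}(2), $\widehat B$ acts as $1$ on $\k^\perp$, which therefore has no $\k$-invariants. The converse is Lemma \ref{basic}(1).
\end{proof}

\begin{lemma}\label{rel}
Let $\k\ne\g$ be reductive. Then $R(\k)=R(\k)^\k\oplus\bigoplus_{j\ge1}R(\k_j)$. The elements of $R(\k)^\k$ are traceless combinations of the $P_j$ with $\k_j$ critical. The module $R(\k_j)$ is contained in the sum of the nontrivial summands of $S^2\k_j$ attached to $k_j$.
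\end{lemma}
\begin{proof}
We may assume that $k$ is in Table 1. Then $\ker D$ consists of traceless tensors, by \eqref{trace}. The algebraic hull of $\k$ has the same simple ideals as $\k$, and the form is nondegenerate on it. Applying Lemma \ref{basic}(2), (3) to the hull, we get $R(\k)\subset\bigoplus_{j\ge1}\ker D^{\k_j}$.

If $\k_j$ is critical, then $\ker D^{\k_j}=\C P_j$, and $R(\k_j)=0$ because $\tr P_j\neq0$. Otherwise $\ker D^{\k_j}$ is a sum of nontrivial irreducible modules on which only $\k_j$ acts. Now decompose $R(\k)$ into isotypic components.
\end{proof}

\begin{defi}
A proper simple subalgebra $\fa$ is \emph{singular} if $R(\fa)\ne0$. A \emph{critical relation} is a nonzero element of $R(\k)^\k$ for some proper reductive $\k$. If it involves exactly two simple ideals $\fa,\fb$, they form a \emph{critical pair}.
\end{defi}
By tracelessness, the relation of a critical pair is $s_\fa=s_\fb$. To prove Theorem \ref{B} we must find the singular subalgebras and their modules $R(\fa)$, find the critical pairs, and show that these pairs account for all critical relations.

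\subsection{A central charge criterion}
Call $k$ \emph{extreme} if it is the largest or the smallest level given for $\g$ in Table 1.

\begin{lemma}\label{pos}
Let $k$ be extreme and let $\m$ be an algebraic reductive subalgebra. Suppose that $B\in S^2\m$ and $\lambda\in\C$ satisfy $D^\m B=\lambda I_\m$ and $2(k+h^\vee)\tr B=\lambda\dim\g$. Then $DB=\lambda I$.
\end{lemma}
\begin{proof}
Choose a compact real form of $\g$ which meets $\m$ in a real form of $\m$. The hypotheses are real linear conditions on $(B,\lambda)$, so we may take $B$ and $\lambda$ real. Put
$$T=B-\frac{\lambda}{2(k+h^\vee)}I,\qquad E=DT=DB-\lambda I.$$
Then $\tr T=0$, and so $\tr E=0$. By Lemma \ref{basic}(2), $E$ vanishes on $\m\supset\im B$. Thus $EB=0$ and $\tr(T\cdot DT)=0$.

The trace form is positive definite on real symmetric tensors, and $D$ is self-adjoint for it by \eqref{split}. Since $k$ is extreme, $D$ is semidefinite on traceless tensors. Hence $DT=0$.
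\end{proof}

\begin{cor}\label{extreme}
Let $k$ be extreme and let $\m=\m_0\oplus\bigoplus_{j\ge1}\m_j$ be algebraic and reductive.
\begin{enumerate}
\item $\m$ is conformal if and only if it has no critical ideal and $c(\m)=c(\g)$.
\item $R(\m)$ is the traceless part of $\ker D^\m$. Thus a proper simple subalgebra is singular if and only if its level is one of its own levels in Table 1. Any two commuting critical simple subalgebras form a critical pair.
\item A reductive subalgebra $\k\subset\m$ is conformal if and only if $\m$ is conformal and $\k=\m_0\oplus\bigoplus\k^{(j)}$, with $\k^{(j)}$ reductive and conformal in $\m_j$ at the level of $\m_j$.
\end{enumerate}
\end{cor}
\begin{proof}
Statements (1) and (2) follow from \eqref{trace} and Lemmas \ref{AP} and \ref{pos}, with $\lambda=1$ and $\lambda=0$ respectively.

If $\k$ is conformal, so is $\m$. By Lemma \ref{basic}(2), (3), $\k$ contains $\m_0$, and $\k^{(j)}=\k\cap\m_j$ is conformal in $\m_j$. The ideal $\m_0\oplus\bigoplus\k^{(j)}$ of $\k$ contains its centralizer in $\m$, by Lemma \ref{AP}. Hence it equals $\k$. Conversely, for $\k$ of this form we have $D^\m B_\k=I_\m$. Applying \eqref{trace} in each $\m_j$ gives $\tr B_\k=\tr B_\m$. So Lemma \ref{pos} applies with $\lambda=1$.
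\end{proof}

\section{Conformal embeddings of $\wV(k,\fa)$ in $V_k(\g)$ with $\fa$ and $\g$ arbitrary}
In this section we prove Theorem \ref{C}. The Sugawara construction for non-reductive Lie algebras is studied in \cite{FS}. We first show that in the absence of simple ideals it requires all the currents.

\begin{prop}\label{nosimple}
If $\g$ has a nondegenerate symmetric invariant form and no simple ideal, then $\g$ is conformal and no proper subalgebra is.
\end{prop}
\begin{proof}
Let $\mathfrak r$ be the radical of $\g$ and $\n\supset[\g,\mathfrak r]$ the largest nilpotent ideal. The ideal $\mathfrak c=[\g,\mathfrak r]^\perp$ is the centralizer of $\mathfrak r$. Its radical $\mathfrak c\cap\mathfrak r$ is central in $\mathfrak c$, so $[\mathfrak c,\mathfrak c]$ is a semisimple ideal of $\g$. It is therefore zero, and $\n^\perp\subset\mathfrak c\subset\n$.

Thus the form vanishes on $\n^\perp=(\g/\n)^*$, which means that $\sum x_s\otimes x_s\in\n\otimes\g+\g\otimes\n$. It follows that $\Omega$ strictly raises the filtration of $\g\otimes\g$ induced by the finite chain of ideals $\g\supset[\n,\g]\supset[\n,[\n,\g]]\supset\cdots$. So $\Omega$ is nilpotent and $D$ is invertible.

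For the same reason $K=\ad\widehat I$ is nilpotent. The operator $B=(2k+K)^{-1}$ is self-adjoint and commutes with $\ad\g$. Hence $\ad(Bx)=B\ad x$, and $DB=B(2k+K)=I$. So the unique solution of $DB=I$ has image $\g$.
\end{proof}

\begin{prop}\label{levi}
If $\g$ is simple, every conformal subalgebra $\fa$ contains a reductive conformal subalgebra.
\end{prop}
\begin{proof}
Choose a parabolic subalgebra $\mathfrak q$ which is minimal among those containing $\fa$. Write $\mathfrak q=\g(\ge0)$ for a $\mathbb Z$-grading $\g=\bigoplus\g(i)$, and let $\k$ be the projection of $\fa$ to $\g(0)$. Then $\k$ lies in no proper parabolic subalgebra of $\g(0)$. A connected subgroup of a reductive group with nontrivial unipotent radical lies in a proper parabolic subgroup \cite{BT}. So the algebraic hull of $\k$, and hence $\k$, acts completely reducibly on $\g$.

Let $DB=I$ with $B\in S^2\fa$. The degree zero component of $B$ lies in $S^2\k$ and solves the same equation. So $\k$ is conformal, and $\g(i)^\k=0$ for $i>0$ by Lemma \ref{AP}.

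It remains to conjugate $\k$ into $\fa$. Suppose that $\k\subset\fa+\g(\ge i)$, as is true for $i=1$. Choose a linear map $u:\k\to\g(\ge i)$ with $x+u(x)\in\fa$. It induces a $1$-cocycle with values in
$$M=\g(\ge i)/\big((\fa\cap\g(\ge i))+\g(>i)\big),$$
which is a quotient of the $\k$-module $\g(i)$. A finite-dimensional semisimple module without invariants over a reductive Lie algebra has zero cohomology \cite{HS}. Hence $u(x)\equiv[x,y]$ in $M$ for some $y\in\g(i)$. Then $\k\subset e^{\ad y}\fa+\g(>i)$. By induction on $i$, a conjugate of $\fa$ contains $\k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Simple ideals are orthogonal direct summands, so $\g_0$ is an ideal without simple ideals. By Lemma \ref{basic}(3), $\fa$ is conformal if and only if each $\fa\cap\g_i$ is conformal in $\g_i$. Apply Propositions \ref{nosimple} and \ref{levi}.
\end{proof}

\section{Embeddings of $\wV(k,\k)$ in $V_k(\g)$ with $\g$ of classical type}
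Let $\g$ be $sl(V)$, $sp(V)$ or $so(V)$, with $n=\dim V$ at least $3$, $4$ or $5$ respectively. Let $J$ be $\operatorname{End}V$ in the first case and the space of self-adjoint operators in the other two. For $a\in J$ and $x\in\g$, let $T_a(x)$ be the traceless part of $ax+xa$. The map $a\mapsto T_a$ is an isomorphism of $\g$-modules from $J$ onto $\C I\oplus Y_2$.

For $B\in S^2\g$ we have $\widehat B|_V\in J$, and $\tr_V(a\widehat B)$ is a fixed nonzero multiple of $\tr(T_aB)$. Consequently
\begin{equation}\label{action}
B\mapsto\widehat B|_V\ \text{ kills }L(2\theta)\oplus Y_1\text{ and is injective on }\C I\oplus Y_2.
\end{equation}

\subsection{The level of $Y_2$}
This level equals $-2$ exactly for $sp(4)=so(5)$, $sl(4)=so(6)$ and $so(8)$. These cases are covered in Subsection \ref{slso} and Section \ref{exc}.

\begin{prop}\label{second}
Let $k\ne-2$ be the level of $Y_2$. For an involution $\sigma\in J$, $\sigma\ne\pm1$, let $V_\pm$ be its eigenspaces and $p,q$ their dimensions.
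\begin{enumerate}
\item The proper reductive conformal subalgebras are the centralizers of the $\sigma$ with $p\ne q$.
\item The critical relations are the nonzero multiples of the $T_\sigma$ with $p=q$. Each comes from the critical pair formed by the two diagonal blocks.
\item There is no singular subalgebra.
\end{enumerate}
\end{prop}
\begin{proof}
At this level $DB\in\C I$ if and only if $B=T_a$ for some $a\in J$. The operator $T_\sigma$ is $\pm2$ on the classical algebra of $V_\pm$ and $0$ on the off-diagonal blocks. In type $A$ it is $2(q-p)/n$ on the center of $s(gl(p)\times gl(q))$. By equivariance $\tr T_\sigma=2(p-q)\dim\g/n$. So, by \eqref{trace}, $DT_\sigma=0$ if $p=q$. If $p\ne q$, then $DT_\sigma$ is a nonzero multiple of $I$ and $\im T_\sigma$ is the centralizer of $\sigma$.

Conversely, let $T_a$ be either $B_\k$ for a proper reductive conformal $\k$, or a critical relation with image $\k$. In both cases $T_a$ is nonzero, diagonalizable and invariant under its image $\k$. Thus $a$ commutes with $\im T_a$, and
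$$[a^2,x]=[a,T_a(x)]=0\qquad(x\in\g).$$
Hence $a^2$ is a scalar. If $a^2=0$ then $T_a^3=0$, which is impossible. So $a$ is a multiple of an involution, and it is not a scalar because $\k\ne\g$. This proves (1) and (2).

Suppose that $\fa$ is singular. First let $\g=sp(V)$ or $so(V)$, and let $0\ne T_a\in R(\fa)$. Then $T_a$ kills $\fa^\perp$, so $a$ anticommutes with $\fa^\perp$ and $\ker a$ is stable under $\fa^\perp$. The subalgebra generated by $\fa^\perp$ is a nonzero ideal, hence is $\g$. So $a$ is invertible. A complex linear space of matrices whose nonzero elements are invertible has dimension at most one. Thus $\dim R(\fa)=1$, contrary to Lemma \ref{rel}.

Now let $\g=sl(V)$. The level of $\fa$ is at most $-n/2$. Let $r\le n$ be the least dimension of a nontrivial $\fa$-module. Every level given for $\fa$ in Table 1 is at least $-r/2$, with equality only for $sl(r)$ and $sp(4)$. By Lemma \ref{rel}, either $\fa=\g$ or $n=4$. Both are excluded.
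\end{proof}

\subsection{Embeddings in $V_{-1/2}(sp(W))$}
Let $\g=sp(W)$ and $k=-1/2$, and let $\langle\cdot,\cdot\rangle$ be the symplectic form. For $B=\sum a_i\otimes b_i$ set
$$q_B(w)=\sum\langle a_iw,w\rangle\langle b_iw,w\rangle.$$

\begin{lemma}\label{quartic}
$DB=\lambda I$ if and only if $q_B=0$ and $\widehat B|_W=\lambda/2$.
\end{lemma}
\begin{proof}
The map $B\mapsto q_B$ is a nonzero $\g$-map to $S^4W^*\cong L(2\theta)$. By \eqref{action}, $B$ lies in $\C I\oplus Y_1$ if and only if $q_B=0$ and $\widehat B|_W$ is a scalar. On $Y_1$ both $DB$ and $\widehat B|_W$ vanish. Finally $DI=(\dim W+1)I$ and $\widehat I|_W=(\dim W+1)/2$.
\end{proof}

We use the following results of Kac \cite{Kac}. Let $\s$ be a finite-dimensional simple Lie superalgebra with a nondegenerate even supersymmetric invariant form. Assume that $\s_{\bar1}$ is a nonzero completely reducible $\s_{\bar0}$-module. Then the invariant forms on $\s$ are proportional to one another. If the Killing form is nonzero, $\s$ is in the list \eqref{good}. If it is zero, $\s$ is one of
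\begin{equation}\label{bad}
psl(m|m)\ (m\ge2),\qquad osp(2m+2|2m)\ (m\ge2),\qquad D(2,1;\alpha).
\end{equation}
Conversely, the superalgebras in the two lists have these properties.

\begin{prop}\label{sp}
The reductive conformal subalgebras of $sp(W)$ at level $-1/2$ are those of Theorem \ref{A}(1). The critical pairs are those listed in Theorem \ref{B}(b). Every critical relation is a combination of the relations of critical pairs among the ideals it involves.
\end{prop}
\begin{proof}
Let $B=\sum a_i\otimes b_i$ be either $B_\k$ for a reductive conformal $\k$, or a critical relation with image $\k$. Then $B$ is the inverse of a nondegenerate invariant form $\beta$ on $\k$. Write $W=W^\k\oplus W'$ with $W'=\k W$. Following \cite{Kos}, define a bracket on $\s=\k\oplus W'$ by the action of $\k$ and by
$$[w,w']=\sum\langle a_iw,w'\rangle b_i,\qquad\text{that is,}\qquad \beta(x,[w,w'])=\langle xw,w'\rangle.$$
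The only nontrivial Jacobi identity is $[[w,w],w]=0$. Now $4\langle[[w,w],w],w'\rangle$ is the derivative of $q_B$ at $w$ in the direction $w'$. So this identity is equivalent to $q_B=0$. By Lemma \ref{quartic}, $\s$ is a Lie superalgebra with nondegenerate invariant form $\beta\oplus\langle\cdot,\cdot\rangle$.

Let $\mathfrak i$ be an abelian graded ideal of $\s$. An element of $\mathfrak i_{\bar0}$ is central in $\k$, so it acts semisimply on $W'$. Its square acts as zero, and $\k$ is faithful on $W'$. So $\mathfrak i_{\bar0}=0$. Then $[\mathfrak i_{\bar1},W']=0$, whence $\k\,\mathfrak i_{\bar1}=0$ and $\mathfrak i=0$. For any graded ideal $\mathfrak j$, the ideal $\mathfrak j\cap\mathfrak j^\perp$ is abelian, hence zero. Therefore $\s$ is an orthogonal sum of simple ideals $\s_i$. Each has a nonzero odd part, by faithfulness, and so belongs to \eqref{good} or \eqref{bad}.

For $w,w'\in W'$ we have
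$$\tr_\k(\ad w\ad w')=-\sum\langle a_iw,b_iw'\rangle=\langle\widehat Bw,w'\rangle,$$
and $\tr_{W'}(\ad w\ad w')=\tr_\k(\ad w'\ad w)$. So the Killing form $\kappa$ of $\s$ satisfies
\begin{equation}\label{killing}
\kappa(w,w')=2\langle\widehat Bw,w'\rangle.
\end{equation}

In the conformal case $\widehat B|_W=1/2$. Hence $W^\k=0$ and every $\s_i$ is in \eqref{good}. Conversely, equip a direct sum of superalgebras from \eqref{good} with its Killing form, and let $B$ be the inverse of the even part of this form. The Jacobi identity gives $q_B=0$, and \eqref{killing} gives $\widehat B|_W=1/2$. So the even part is conformal.

In the critical case $\widehat B|_W=0$, so every $\s_i$ is in \eqref{bad}. Then $B=\sum B_i$, where $B_i$ is the inverse of the form on $(\s_i)_{\bar0}$. Conversely, each such $B_i$ lies in $\ker D$, by Lemma \ref{quartic} and \eqref{killing}. The first two families in \eqref{bad} give the listed critical pairs. For $D(2,1;\alpha)$, $B_i$ is a traceless combination of three projections, hence a combination of $P_1-P_2$ and $P_2-P_3$. Any two of the three copies of $sl(2)$ act on $\C^2\otimes\C^2\otimes\C^2$ as the even part of $psl(2|2)$ acts on its odd part. So these two relations come from listed pairs.
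\end{proof}

\begin{prop}\label{spsing}
The singular subalgebras of $sp(W)$ at level $-1/2$ are the proper subalgebras listed for $sp(V)$ in Theorem \ref{B}(a). For the first three families $R(\fa)$ is the summand $Y_1$ of $S^2\fa$. In the last three cases it is $Y_2$.
\end{prop}
\begin{proof}
In this proof $Y_1,Y_2$ refer to $\fa$. By Lemma \ref{quartic}, $B\in S^2\fa$ lies in $R(\fa)$ if and only if $q_B=0$ and $\widehat B|_W=0$. Trivial summands of $W$ do not affect these conditions.

\emph{Necessity.} Define the index $\iota(M)$ of an $\fa$-module as the ratio of its trace form to the normalized form of $\fa$. The level of $\fa$ is $-\iota(W)/2$. If $\fa$ is singular, Lemma \ref{rel} and Table 1 exclude $sl(2)$ and force $\iota(W)$ to take one of the values in the second column below. These values are smaller than the index of the adjoint module.

The irreducible modules whose index is smaller than that of the adjoint module are listed in \cite[Table 1]{AEV}. The third column gives all the nontrivial ones, up to diagram automorphisms; $E_8$ has none. A constituent $M$ of $W$ which is not symplectic occurs in a summand $M\oplus M^*$. We therefore record $\iota(M)$ if $M$ is symplectic and $2\iota(M)$ otherwise.
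\begin{center}\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|c|l}
$\fa$&$\iota(W)$&constituents and their contributions\\\hline
$sl(m)$, $m\ge3$&$2$ $(m\ge4)$ or $m$&$U$: $2$;\ \ $\bigwedge^2U$: $2m-4$;\ \ $S^2U$: $2m+4$;\\
&&$\bigwedge^3U$ for $m=6,7,8$: $6,20,30$\\\hline
$sp(2m)$, $m\ge2$&$1$ or $m+2$&$U$: $1$;\ \ $L(\omega_2)$: $4m-4$;\ \ $L(\omega_3)$ for $m=3$: $5$\\\hline
$so(m)$, $m\ge7$&$4$ or $m-4$&$U$: $4$;\ \ spin for $m=7,\dots,14$: $4,4,8,8,8,8,16,32$\\\hline
$G_2,F_4,E_6,E_7$&$\frac{10}3,5,6,8$&smallest module: $4,12,12,12$
\end{tabular}

\smallskip Table 2
\end{center}
The exceptional algebras are excluded at once.

If $\iota(W)$ has the first value, we obtain the first three families (using triality for $so(8)$), or $so(7)$ acting on two spin modules. In terms of the standard basis $x_{ij}$ of $so(m)$, the module $Y_1$ is spanned by the symmetric products
\begin{equation}\label{pl}
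x_{ij}x_{rs}-x_{ir}x_{js}+x_{is}x_{jr}\qquad(i<j<r<s).
\end{equation}
On the spin module of $so(7)$ such an element acts as a nonzero multiple of a product of four Clifford generators. So that case is excluded.

Suppose that $\iota(W)$ has the second value and $\fa\ne so(8)$. Then $R(\fa)=Y_2$, and by \eqref{action} neither $U$ nor $U^*$ occurs in $W$. Table 2 leaves five cases. Two of them are $sl(4)$ and $sp(4)$ acting on $L(\omega_2)\oplus L(\omega_2)$, which are the members $m=6,5$ of the third family. The others are the last three cases of the list.

\emph{Sufficiency.} In the first three families $Y_1$ acts as zero on $W$ and $Y_2$ does not, by \eqref{action}. It remains to check that $q_B=0$ for $B\in Y_1$. For $sp(2m)$ this follows from Lemma \ref{quartic}. For $sl(m)$, $q_B$ lies in $S^2U\otimes S^2U^*=L(2\theta)\oplus L(\theta)\oplus\C$, which does not contain $Y_1$. For $so(m)$ and $w=(u,u')$, the numbers $\langle x_{ij}w,w\rangle$ are proportional to the coordinates of $u\wedge u'$. The quadrics \eqref{pl} vanish on them by the Pl\"ucker relations.

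In the last three cases $\fa$ is the centralizer of the highest root $sl(2)$ in $\fe=F_4,E_6,E_7$. It has index one, and the given module is the component $\fe(1)$ of the grading defined by $\theta^\vee$. The symplectic form is $\langle w,w'\rangle=([w,w'],e_{-\theta})$. The level of $Y_2$ is $-5/2,-3,-4$ respectively, which is the negative level of $\fe$ in Table 1. By Corollary \ref{extreme}(2), every $B\in Y_2$ lies in the summand of $S^2\fe$ attached to that level.

By Lemma \ref{basic}(2), $\widehat B$ therefore kills $\fa^\perp\supset\fe(1)$. Moreover $B$ is orthogonal to $L(2\theta)\subset S^2\fe$, so $(Be,e)=0$ for every conjugate $e$ of $e_{-\theta}$. Take $e=\exp(\ad w)e_{-\theta}$ with $w\in\fe(1)$. For $x\in\fa$ we have
$$(x,e)=\tfrac12(x,[w,[w,e_{-\theta}]])=\tfrac12\langle xw,w\rangle.$$
Hence $q_B(w)=4(Be,e)=0$.
\end{proof}

\subsection{Embeddings in $V_{-1}(sl(V))$ and $V_{-2}(so(V))$}\label{slso}
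Let $\g=sl(V)$ with $n\ge4$ and $k=-1$, or let $\g=so(V)$ with $n\ge5$ and $k=-2$. Put $W=V\oplus V^*$. Let $\g'$ be the centralizer of $\g$ in $sp(W)$, which is $gl(1)$ or $sl(2)$ respectively.

The level of $\g$ in $V_{-1/2}(sp(W))$ is $k$. By Proposition \ref{spsing}, the weight two part of the kernel of $V^k(\g)\to V_{-1/2}(sp(W))$ is $Y_1$. By Proposition \ref{sp}, applied to $sl(n|1)$ and $osp(n|2)$, the subalgebra $\g\times\g'$ is conformal in $sp(W)$. So Lemma \ref{AP} gives, for reductive $\k\subset\g$,
\begin{equation}\label{transfer}
\k\times\g'\text{ is conformal in }sp(W)\iff B_\k\text{ is defined and }B_\g-B_\k\in Y_1.
\end{equation}

\begin{prop}\label{first}
For $\g=sl(V)$, the subalgebras satisfying \eqref{transfer} are those of Theorem \ref{A}(2). For $\g=so(V)$, the proper ones are
\begin{equation}\label{solist}
gl(m)\subset so(2m),\quad sl(2)\times sp(2m)\subset so(4m),\quad G_2\subset so(7),\quad spin(7)\subset so(8).
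\end{equation}
If $\g\ne so(8)$, the subalgebras satisfying \eqref{transfer} are exactly the reductive conformal subalgebras, and Theorem \ref{B} holds for $(\g,k)$.
\end{prop}
\begin{proof}
By Proposition \ref{sp}, \eqref{transfer} says that $\k\times\g'$ and $W$ are the even and odd parts of a direct sum of superalgebras $\s_i$ from \eqref{good}.

Let $\g=sl(V)$. The element $1_V\in\g'$ is central and acts invertibly on $W$. So each $(\s_i)_{\bar0}$ has a center, and $\s_i$ is of type $sl(m|l)$ or $osp(2|2m)$. Setting $V_i=V\cap(\s_i)_{\bar1}$ gives the description in Theorem \ref{A}(2). Conversely, each subalgebra of that form arises in this way.

Let $\g=so(V)$. The simple ideal $\g'$ has no invariants in $W=V\otimes\C^2$, so there is only one $\s_i$. Its even part has an ideal $sl(2)$ for which the odd part is a sum of at least five copies of $\C^2$. The superalgebras in \eqref{good} with this property are $osp(n|2)$, $sl(m|2)$, $osp(4|2m)$, $G(3)$ and $F(4)$. They give $\g$ itself and the list \eqref{solist}.

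If $\g\ne so(8)$, then $Y_1$ is the kernel of $D$ on $S^2\g$. So \eqref{transfer} is equivalent to $\k$ being conformal in $\g$. Also $R(\k)$ is the same whether it is computed in $\g$ or in $sp(W)$. It remains to select from Propositions \ref{sp} and \ref{spsing} the cases contained in $\g$. In $V\oplus V^*$ every self-dual irreducible module has even multiplicity. If $V$ is orthogonal, every irreducible module has even multiplicity. These conditions leave exactly the cases listed in Theorem \ref{B}, and those are contained in $\g$.
\end{proof}

\begin{rem}\label{missing}
The family $sl(2)\times sp(2m)\subset so(4m)$, $m\ge2$, can be checked directly. Here $\k^\perp=L(2\omega_1)\otimes L(\omega_2)$, and at $k=-2$ the two levels are $-2m$ and $-2$. So $\widehat B_\k$ acts on $\k^\perp$ as
$$\frac{4}{2(2-2m)}+\frac{2m}{2(m-1)}=1.$$
In \cite[Theorem 4.1(2)]{AKMPP2} the subalgebra $sp(2l)\times sp(2m)$ is stated to be conformal only at level $1$. The proof there imposes two equations. For $l=1$ one of them comes from a summand which is zero.
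\end{rem}

\section{Embeddings of $\wV(k,\k)$ in $V_k(\g)$ with $\g$ exceptional or of type $D_4$}\label{exc}
For these algebras the only level other than $1$ in Table 1 is $k=-h^\vee/6-1$, and it is extreme.

\begin{prop}\label{exceptional}
Theorems \ref{A} and \ref{B} hold for $\g$ exceptional or of type $D_4$.
\end{prop}
\begin{proof}
A proper reductive subalgebra $\k$ lies in a subalgebra $\m$ which is maximal among the proper reductive ones. Such an $\m$ is algebraic. By \cite{BdS}, \cite{Dyn1}, \cite{Dyn2}, up to an automorphism of $\g$ it is either one of
\begin{gather*}
A_2^3\subset D_4;\qquad A_1^{28}\subset G_2;\qquad A_1^{156}\subset F_4;\qquad A_2^9,\ G_2^3\subset E_6;\\
A_1^{231},\ A_1^{399},\ A_2^{21},\ G_2^2\times A_1^7,\ A_1^{24}\times A_1^{15}\subset E_7;\\
A_1^{520},\ A_1^{760},\ A_1^{1240},\ B_2^{12},\ A_2^6\times A_1^{16},\ A_4\times A_4\subset E_8,
\end{gather*}
or it appears in Table 3.
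\begin{center}\footnotesize
\renewcommand\arraystretch{1.5}
\begin{tabular}{c|c|c|l|l|l}
$\g$&$k$&$c(\g)$&$c(\m)=c(\g)$&other $\m$, with $c(\m)$&all ideals critical\\\hline
$D_4$&$-2$&$-14$&$\underline{B_3}$, $\underline{A_3}\times Z$, $\underline{B_2}\times A_1^2$&&$so(4)\times so(4)$\\
$G_2$&$-\frac53$&$-10$&$A_2$, $A_1\times A_1^3$&&\\
$F_4$&$-\frac52$&$-20$&$\underline{B_4}$, $\underline{C_3}\times A_1$, $A_2\times A_2^2$, $G_2\times A_1^8$&&\\
$E_6$&$-3$&$-26$&$\underline{D_5}\times Z$, $\underline{A_5}\times A_1$, $F_4$, $G_2\times A_2^2$&$\underline{C_4}$: $-54$&$A_2\times A_2\times A_2$\\
$E_7$&$-4$&$-38$&$\underline{D_6}\times A_1$, $E_6\times Z$, $A_5\times A_2$, $F_4\times A_1^3$&$\underline{A_7}$: $-63$&$G_2\times C_3$\\
$E_8$&$-6$&$-62$&$E_7\times A_1$, $E_6\times A_2$, $F_4\times G_2$&$\underline{D_8}$: $-90$; $A_8$: $-160$&
\end{tabular}

\smallskip{\small Table 3}
\end{center}

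In the displayed list every simple ideal has $k_j<-h_j^\vee$. So $c(\m)>0>c(\g)$, and $R(\m)=0$ by Lemma \ref{rel}. These subalgebras contribute nothing.

In Table 3 a simple ideal is underlined when its level is one of its own levels in Table 1. Each $\m$ has at most one such ideal, which we call $\m_1$. For exceptional $\g$, its level is that of $Y_2$ and differs from $-2$, so Proposition \ref{second} applies to $\m_1$. For $\g=D_4$, it is $so(7)$, $so(6)$ or $so(5)$ at level $-2$, so Proposition \ref{first} applies.

\emph{Conformal subalgebras.} By Corollary \ref{extreme}(1), the conformal $\m$ are those of the fourth column. An ideal which is not underlined has no proper conformal subalgebra. By Corollary \ref{extreme}(3), the other conformal $\k$ are obtained from the fourth column by replacing $\m_1$ with a proper reductive conformal subalgebra of $\m_1$. For exceptional $\g$, Proposition \ref{second}(1) gives the second list in Theorem \ref{A}(5). For $D_4$, the list \eqref{solist} gives $G_2\subset so(7)$ and $gl(3)\times Z\subset so(6)\times Z$.

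\emph{Relations.} We apply Corollary \ref{extreme}(2). If $\m$ is in the last column, $R(\m)$ consists of the traceless combinations of the projections onto its simple ideals. It is then spanned by the relations of critical pairs. If $\m$ has an underlined ideal, $R(\m)=\ker D^{\m_1}$. Otherwise $R(\m)=0$.

Let $\fa\subset\m$ be singular and let $0\ne B\in R(\fa)$, so that $\im B\subset\fa$. Since $\fa$ is simple, it cannot contain two ideals of $\m$. So $\m$ is not in the last column. Hence $\fa\cap\m_1\ne0$, and therefore $\fa\subset\m_1$. Thus $\fa=\m_1$, or $\fa$ is singular in $\m_1$. For exceptional $\g$ the second possibility is excluded by Proposition \ref{second}(3). For $D_4$ we obtain the standard $so(5)$, $so(6)$ and $so(7)$.

A critical relation in $S^2\m$ either comes from the last column or is a critical relation of $\m_1$. For exceptional $\g$ the last column gives $A_2\times A_2$ and $G_2\times C_3$. Proposition \ref{second}(2) gives
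$$B_2\times B_2\subset D_5,\ C_4;\qquad A_2\times A_2\subset A_5;\qquad A_3\times A_3\subset D_6,\ A_7;\qquad D_4\times D_4\subset D_8.$$
For $D_4$ we obtain the standard $so(4)$ and the pairs of ideals of $so(4)\times so(4)$. Triality carries each of these pairs to a standard $so(4)$.

Conversely, by Corollary \ref{extreme}(2), every subalgebra of one of these types with Dynkin indices one has the stated relations.
\end{proof}

\section{The classification of conformal embeddings and of quadratic relations}
\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Section 2 we may assume that $k$ is a negative level from Table 1. The exceptional algebras and $so(8)$ are covered by Proposition \ref{exceptional}. For the other classical algebras, the level of $Y_1$ is covered by Propositions \ref{sp}, \ref{spsing} and \ref{first}. The level of $Y_2$ is covered by Proposition \ref{second}, except for $sp(4)$ and $sl(4)$ at $k=-2$. These two algebras are $so(5)$ and $so(6)$ in Proposition \ref{first}.

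The entries of Theorem \ref{A} at $k=-2$ in small rank agree with these results. Indeed, $s(gl(3)\times gl(1))\subset sl(4)$ is $gl(3)\subset so(6)$. Triality identifies $gl(4)$ and $sl(2)\times sp(4)$ in $so(8)$ with $so(6)\times so(2)$ and $so(5)\times so(3)$.

Finally, Lemmas \ref{basic}(1) and \ref{rel} express the weight two part of the kernel of $V^k(\k)\to V_k(\g)$ through the singular ideals and the critical relations found above.
\end{proof}

At level $1$ the problem reduces to the maximal conformal subalgebras, for which we refer to \cite{SW}, \cite{AGO}. We include the following statement for completeness; it also follows from the unitarity of $V_1(\g)$.

\begin{prop}\label{one}
Let $k=1$. The reductive conformal subalgebras are obtained from $\g$ by repeatedly replacing a simple ideal of Dynkin index one with one of its maximally reductive conformal subalgebras. For any reductive $\k$, $R(\k)$ is the sum of the summands $L(2\theta_j)\subset S^2\k_j$ over the ideals of index one.
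\end{prop}
\begin{proof}
The level $1$ is extreme, and it is the only positive level in Table 1. Apply Corollary \ref{extreme}(3) with induction on the dimension, and then Corollary \ref{extreme}(2).
\end{proof}

\section{An application to conformal embeddings in non-simple vertex algebras}
The vertex algebras $\wV(k,\m)$ need not be simple, so the criterion of \cite{AP} does not decide which of their subalgebras are conformally embedded. Theorem \ref{B} supplies the missing information.

\begin{theorem}\label{nested}
Let $\g$ be simple and $k\ne0$. Let $\k\subset\m$ be proper reductive subalgebras, and assume that $\omega_\m$ is defined. Then $\omega_\m\in\wV(k,\k)$ if and only if $\k=\m_0\oplus\bigoplus_{j\ge1}\k^{(j)}$, where for each $j$ one of the following holds:
\begin{enumerate}
\item $\k^{(j)}=\m_j$;
\item $\m_j$ is singular, it is not $so(8)$ at level $-2$, and $\k^{(j)}$ is conformal in $\m_j$;
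\item $\m_j=so(U)$ is singular of level $-2$, with $U$ as in Theorem \ref{B}(a) and $\dim U=8$, and $\k^{(j)}\subset so(U)$ is $gl(4)$, $sl(2)\times sp(4)$ or $spin(7)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\m$ has no critical ideal, $R(\m)=\bigoplus R(\m_j)$. By \eqref{modes}, the condition $\omega_\m\in\wV(k,\k)$ says that $S^2\k$ meets $B_\m+\bigoplus R(\m_j)$. All tensors in this affine space are block diagonal. So the condition holds if and only if $\m_0\subset\k$ and, for each $j$, $S^2(\k\cap\m_j)$ meets $B_{\m_j}+R(\m_j)$.

In that case $\k^{(j)}=\k\cap\m_j$ is conformal in $\m_j$. As in the proof of Corollary \ref{extreme}(3), it follows that $\k=\m_0\oplus\bigoplus\k^{(j)}$. After projecting to the $\k^{(j)}$-invariants, the condition on $\k^{(j)}$ becomes $B_{\m_j}-B_{\k^{(j)}}\in R(\m_j)$.

By Theorem \ref{B}(a) and Proposition \ref{one}, $R(\m_j)$ is zero, or is all of $\ker D^{\m_j}$, or is $\bigwedge^4U$ with $\m_j=so(8)$ at level $-2$. The first two cases give (1) and (2). In the third, Proposition \ref{first} gives (1) or (3).
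\end{proof}

The chain $gl(n)\subset so(2n)\subset sp(4n)$ at $k=-1/2$ recovers \cite[Theorem 7.2(1)]{AKMPP2}. Other examples are $so(11)\subset so(12)\subset sp(32)$ at $k=-1/2$, and $so(p)\times so(16-p)\subset D_8\subset E_8$ at $k=-6$ for $1\le p\le7$. In the last example $D_8$ is not itself conformal in $E_8$.

\begin{rem}
Theorem \ref{B}(a) also detects non-simplicity. Suppose that the level of a proper simple subalgebra $\fa$ is one of its levels in Table 1, but $\fa$ is not singular. Then $\wV(k,\fa)$ has a nonzero singular vector of weight two. For $n\ge2$ this applies to the first factor of each of the conformal subalgebras $sl(2n)\times sl(n)$ at $k=-1$, and $so(4n+4)\times sp(2n)$ and $sp(2n)\times so(n+2)$ at $k=-1/2$. The first of these was shown to be non-simple in \cite[Section 4]{AKMPP2} by a different method.
\end{rem}

\end{document}
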